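\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\C}{{\mathcal C}}
\newcommand{\cO}{{\mathcal O}}

\newtheorem{them}{Theorem}
\newtheorem{coro}{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}

\begin{document}

\title{REAL INFLECTION POINTS IN A RIGID ISOTOPY CLASS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Real algebraic curves, Inflection points, Rigid isotopy,
Dividing curves, Nodal degenerations}

\begin{abstract}
We prove that every dividing real plane curve of degree $d$ with $e$
empty ovals is rigidly isotopic to a curve with at least
$(d^2-2e)/5-2d$ real inflection points. Thus Klein's bound is attained
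up to a constant factor in every dividing class whose empty ovals do
not asymptotically exhaust Harnack's bound. The proof deforms the given
curve, without leaving the closure of its class, to a curve with at
least $(d^2-2e)/10$ real nodes with real branches.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a non-singular real algebraic curve of degree $d$ in the
projective plane. Its \textbf{rigid isotopy class} consists of the
curves which can be joined to $X$ by a path of non-singular real curves
of degree $d$. The topology of $\RR X$ is constant in this class. The
number of real inflection points is not, and it is subject to the
following bound.

\begin{thm}[Klein \cite{Kle1}, see also \cite{Ron}]
A non-singular real plane curve of degree $d\ge3$ has at most $d(d-2)$
real inflection points.
\end{thm}

Curves attaining this bound are called \textbf{maximally inflected}
\cite{KS}. Brugall\'e and L\'opez de Medrano \cite{BL} asked which
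rigid isotopy classes contain such a curve. They showed that primitive
patchworking produces maximally inflected curves under a genericity
assumption, and deduced that every class of degree at most $6$ with
non-empty real part contains one.

This approach applies to the classes for which a suitable construction
is available. Some isotopy types of large degree cannot be obtained by
combinatorial patchworking \cite{It2}, and this already happens in
degree $8$ \cite{GJK}. Moreover, the rigid isotopy classification is
unknown from degree $7$ on. The purpose of this paper is to give a
lower bound which uses neither a construction nor a classification. To
our knowledge, it is the first bound of order $d^2$ of this kind.

The curve $X$ is \textbf{dividing} if $X\setminus\RR X$ is
disconnected. An oval is \textbf{empty} if the open disc it bounds in
$\RR P^2$ does not meet $\RR X$.

\begin{them}\label{main}
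Let $X$ be a non-singular dividing real plane curve of degree $d\ge3$
with $e$ empty ovals. Then $X$ is rigidly isotopic to a curve with at
least
$$\frac{d^2-2e}{5}-2d$$
distinct real inflection points.
\end{them}

Harnack's bound gives $e\le\frac{(d-1)(d-2)}2+1$, so the right order of
magnitude is reached as soon as $e$ misses this bound by a fixed
proportion.

\begin{coro}
Let $\eta>0$. Every rigid isotopy class of dividing curves of degree
$d\ge3$ with at most $(\frac12-\eta)d^2$ empty ovals contains a curve
with at least $\frac{2\eta}{5}d^2-2d$ real inflection points.
\end{coro}

Non-empty ovals do not enter the estimate. In particular, the corollary
covers all $M$-curves in which a fixed proportion of the ovals is
non-empty, once $d$ is large.

Theorem \ref{main} follows from a statement about the boundary of a
rigid isotopy class. A real node is \textbf{hyperbolic} if its two
branches are real, and \textbf{solitary} otherwise.

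\begin{them}\label{nodes}
Let $X$ be a non-singular dividing real plane curve of degree $d\ge2$
with $e$ empty ovals. Then the closure of the rigid isotopy class of
$X$ contains a curve with exactly $\delta$ singular points, all of them
hyperbolic nodes, where
$$\delta\ge\frac15\left(\frac{d(d+1)}2-e\right).$$
\end{them}

Thus $X$ is rigidly isotopic to a small perturbation of a curve with
many real crossings. The analogous problem for solitary nodes is the
contraction problem for empty ovals, see \cite{It1} and \cite{Gab}.
Both theorems also hold if the dividing assumption is replaced by the
following one: no curve of degree $d$ has the isotopy type obtained
from that of $X$ by adding an empty oval.

\vspace{2ex}
The nodes in Theorem \ref{nodes} are created one at a time. Five affine
conditions on the equation keep a hyperbolic node in place, and one
keeps an empty oval from disappearing. As long as $d+2$ parameters
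remain, the resulting affine space contains a curve with one more real
singular point, and we move towards it. The first degeneration we meet
may be arbitrarily bad, even non-reduced. We never analyse it. Instead
we let the old nodes move, and show that a simple degeneration can be
reached nearby. The new node cannot come from the contraction of an
oval, by construction. Nor can it give birth to an oval, since $X$ is
dividing. Hence it is hyperbolic.

Several ingredients are classical. Moving a curve in a linear system
until it degenerates is the principle of the Hilbert--Rohn method,
see \cite{Gud}. The independence of nodes is due to Severi and Brusotti
\cite{Bru}. The fact that no oval can be born from a dividing curve
goes back to Klein \cite{Kle2}, see \cite{Mar}, \cite[\S5]{Vir} and
\cite{KKP}. The fact that smoothing a hyperbolic node with curved
branches creates two real inflection points is recorded in \cite{BL},
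where it is attributed to Kharlamov. We include proofs of the last
three facts in the form we need.

Our results fall short of an answer to the question of \cite{BL}. They
give at best one fifth of Klein's bound, they do not cover general
non-dividing curves, and the bound is not quadratic when
$e=\frac{d^2}2-o(d^2)$. See section \ref{examples}.

\tableofcontents

\section{Convention}

We fix $d\ge2$. We denote by $V$ the vector space of real ternary forms
of degree $d$, by $V_\CC$ its complexification, and we put
$$N=\dim V=\frac{(d+1)(d+2)}2.$$
A form $F$ defines a complex curve $X_F$ with real part $\RR X_F$. A
\textbf{singular point} of $F$ is a point of $\CC P^2$ at which $F$ and
its first derivatives vanish. It is a \textbf{node} if the quadratic
part of $F$ at this point is non-degenerate. We use this word for
non-reduced forms too; a node is always an isolated singular point.

Values and derivatives of forms at given points are computed in an
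affine chart containing these points. The chart is real when the points
are real. A finite scheme $Z\subset\CC P^2$ is \textbf{independent in
degree $k$} if it imposes independent conditions on forms of degree
$k$.

Let $U\subset V$ be the open set of forms with no \emph{real} singular
point. A \textbf{chamber} is a connected component of $U$. A singular
form in $U$ has two conjugate singular points. Such forms lie in a
subset of codimension at least $2$ in $V$; this is classical, and is
the case $\delta=0$ of Proposition \ref{walls}. Hence the non-singular
forms of a chamber are dense in it, and define rigidly isotopic curves.

\section{Families of nodal curves}

\subsection{Independence of nodes}

\begin{lemma}\label{adjoint}
Let $X$ be a plane curve of degree $d$ whose singular points are all
nodes. The set $Z$ of these nodes is independent in degree $d-2$. If
$X$ is irreducible, it is independent in degree $d-3$.
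\end{lemma}

\begin{proof}
Let $\nu:\widetilde X\to X$ be the normalization. Since
$\omega_X=\cO_X(d-3)$, we have an exact sequence
$$0\to\nu_*\omega_{\widetilde X}\to\cO_X(d-3)\to\cO_Z\to0.$$
All sections of $\cO_X(k)$ are restrictions of forms of degree $k$. The
first assertion follows from
$H^1(\omega_{\widetilde X}\otimes\nu^*\cO(1))=0$. If $X$ is
irreducible, the surjection
$H^1(\omega_{\widetilde X})\to H^1(\omega_X)$ is a map between spaces
of dimension $1$. It is therefore injective, which gives the second
assertion.
\end{proof}

\begin{lemma}\label{more}
Let $Z$ be a finite set independent in degree $d-2$, and let $Y$ be one
of the following schemes, disjoint from $Z$:
\begin{itemize}
\item the first order neighbourhood of a point;
\item two points;
\item three general points of an irreducible curve $A$ disjoint from
$Z$;
\item four general points of the plane.
\end{itemize}
Then $Y$ imposes independent conditions on the forms of degree $d$
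vanishing on $Z$.
\end{lemma}

\begin{proof}
In each case $Y$ is independent in degree $d$, and lies on a conic
$Q=0$ disjoint from $Z$. Take respectively a double line, two lines,
the double of $A$ if $A$ is a line and a general conic through $Y$ if
it is not, and a general conic through $Y$. Given a form $G$ of degree
$d$, choose $f$ of degree $d-2$ such that $G-Qf$ vanishes on $Z$. This
form has the same restriction to $Y$ as $G$.
\end{proof}

\subsection{One more singular point}

Let $P_\delta$ be the set of all
$$(H,x)=(H,x_1,\ldots,x_\delta)\in V_\CC\times(\CC P^2)^\delta$$
such that the $x_j$ are distinct nodes of $H$ and form a set
independent in degree $d-2$. No condition is imposed on the other
singular points of $H$, which we call \textbf{extra}. The set
$P_\delta$ is a quasi-projective variety defined over $\RR$.

Let $(H,x)\in P_\delta$. A form $H'$ close to $H$ has a unique critical
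point close to $x_j$. Its critical value $c_j(H')$ is an analytic
function of $H'$, whose differential at $H$ is $G\mapsto G(x_j)$. These
$\delta$ differentials are independent. Hence $P_\delta$ is locally
identified with $\{c_1=\cdots=c_\delta=0\}$. It is non-singular of
dimension $n=N-\delta$, with tangent space
$$T=\{G\in V_\CC\mid G(x_1)=\cdots=G(x_\delta)=0\}.$$
Since $H'$ has no other critical point near $x_j$, having an extra
singular point is a closed condition on $P_\delta$. In the same way,
the set $\Delta\subset\RR P_\delta$ of points with a real extra
singular point is closed. Here $\RR P_\delta$ denotes the real part of
$P_\delta$.

\begin{prop}\label{walls}
There is a closed subvariety $B\subset P_\delta$, defined over $\RR$
and of codimension at least $2$, with the following properties:
\begin{enumerate}
\item if $(H,x)\notin B$, then $H$ has at most one extra singular
point, and this point is a node;
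\item the set $\Delta\setminus B$ is dense in $\Delta$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $I$ be the variety of triples $(H,x,q)$, where $(H,x)\in P_\delta$
and $q$ is an extra singular point of $H$. Let $\pi:I\to P_\delta$ be
the projection. By the first case of Lemma \ref{more}, the variety $I$
is non-singular of pure dimension $n-1$. Its tangent space at $(H,x,q)$
consists of the pairs $(G,\dot q)$ with $G\in T$ and
\begin{equation}\label{tangent}
G(q)=0,\qquad dG(q)+\operatorname{Hess}_qH\cdot\dot q=0.
\end{equation}
Thus $\pi$ is an immersion at $(H,x,q)$ if and only if $q$ is a node.
Denote by $I'$ the closed subvariety on which $q$ is not a node.

We claim that $I'$ is nowhere dense in $I$. Otherwise $d\pi$ has a
kernel of constant dimension $m\in\{1,2\}$ on some open subset of $I$.
By the constant rank theorem, $\pi$ locally maps this subset onto a
submanifold of codimension $m+1$, with fibres of dimension $m$. Let
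$T'\subset T$ be the tangent space to this submanifold at a point
$(H,x)$. It is the image of $d\pi$ at every point of the fibre. By
(\ref{tangent}), each $G\in T'$ vanishes at all points $q$ of this
fibre.

If $m=1$, these points fill an open subset of an irreducible curve $A$
of singular points of $H$. This curve avoids the $x_j$, which are
isolated singular points. If $m=2$, they fill an open subset of the
plane. By the last two cases of Lemma \ref{more}, the codimension of
$T'$ in $T$ is at least $m+2$. This contradiction proves the claim. In
particular $\dim\pi(I')\le n-2$.

Next suppose that $H$ has two extra nodes $q$ and $q'$. The
corresponding critical values have differentials $G\mapsto G(q)$ and
$G\mapsto G(q')$, which are independent on $T$ by Lemma \ref{more}.
Hence the points of $P_\delta$ with two extra nodes form a
constructible set of dimension at most $n-2$. Let $B$ be the Zariski
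closure of the union of this set and $\pi(I')$. Then (1) holds.

Since $\pi$ is an immersion outside $I'$, the subvariety $\pi^{-1}(B)$
has dimension at most $n-2$. The real part $\RR I$ is a manifold of
dimension $n-1$, so $\RR I\setminus\pi^{-1}(B)$ is dense in $\RR I$.
As $\Delta=\pi(\RR I)$, this proves (2).
\end{proof}

\subsection{Nodal curves adjacent to a chamber}\label{adjacent}

\begin{defi}
A form $F\in V$ is $\delta$-adjacent to a chamber $\C$ if it lies in
the closure of $\C$ and has exactly $\delta$ singular points in
$\CC P^2$, all of them hyperbolic real nodes.
\end{defi}

Let $F$ be such a form, with nodes $p=(p_1,\ldots,p_\delta)$. By Lemma
\ref{adjoint} we have $(F,p)\in\RR P_\delta$, and the critical values
$c_1,\ldots,c_\delta$ are part of a system of real coordinates on $V$
near $F$. In a small coordinate box, a form is singular if and only if
some $c_j$ vanishes. So $U$ meets this box in $2^\delta$ connected
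orthants, and at least one of them,
$$\{\varepsilon_1c_1>0,\ldots,\varepsilon_\delta c_\delta>0\},
\qquad\varepsilon_j=\pm1,$$
is contained in $\C$. We call it a \textbf{$\C$-orthant} of $F$. Choose
$S\in V$ with $S(p_j)=\varepsilon_j$ for all $j$. For small $s>0$, the
form $F+sS$ is non-singular and lies in $\C$.

A \textbf{free oval} of a real form is a connected component of its
real zero set which contains no singular point and is an empty oval.

\begin{lemma}\label{transport}
Let $(H_\tau,x_\tau)$, $\tau\in[0,1)$, be a path in
$\RR P_\delta\setminus\Delta$ starting at $(F,p)$. Suppose that
$\varepsilon_jS(x_{\tau,j})>0$ for all $\tau$ and $j$.
\begin{enumerate}
\item For each $\tau$, we have $H_\tau+sS\in\C$ for all small $s>0$.
\item Let $q_1,\ldots,q_f\in\RR P^2$ be points at which no $H_\tau$
vanishes. If each free oval of $F$ surrounds one of these points, then
so does each free oval of $H_\tau$.
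\end{enumerate}
\end{lemma}

\begin{proof}
The critical value of $H_\tau+sS$ near $x_{\tau,j}$ is
$sS(x_{\tau,j})+O(s^2)$, and $H_\tau$ has no real singular point other
than the $x_{\tau,j}$. So on each compact interval of values of $\tau$,
there is $s_0>0$ such that $H_\tau+sS\in U$ for $0<s<s_0$. These forms
make up a connected set, which proves (1).

The family of pairs $(\RR P^2,\RR X_{H_\tau})$ is locally trivial. This
follows from the Morse lemma with parameters near the nodes, and from
the implicit function theorem elsewhere. Hence the free ovals of
$H_\tau$ are obtained from those of $F$ by an isotopy. During this
isotopy they never cross a point $q_k$, which proves (2).
\end{proof}

\section{Creation of nodes}

\subsection{Large linear systems}

\begin{lemma}\label{jets}
Let $W\subset V$ be a linear subspace of dimension at least $d+2$, and
let $F\in V$. For a general point $q\in\RR P^2$, there is $G\in W$ such
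that $F+G$ is singular at $q$.
\end{lemma}

\begin{proof}
It suffices to show that the map $G\mapsto(G(q),dG(q))$ from $W$ to
$\RR^3$ is onto for general $q$. Suppose it is not. Then its rank is at
most $2$ at all real points, hence at all complex points. So the
rational map $\varphi$ defined by $W$ has an image of dimension at most
$1$, and a general line $L$ has a dense image in that of $\varphi$.
If $G\in W$ vanishes on $L$, the corresponding hyperplane contains the
image of $\varphi$, and so $G=0$. Thus $W$ embeds in the space of
binary forms of degree $d$, which has dimension $d+1$. This is a
contradiction.
\end{proof}

\subsection{The inductive step}

\begin{prop}\label{step}
Let $\C$ be a chamber whose non-singular curves are dividing and have
$e$ empty ovals. If some form is $\delta$-adjacent to $\C$ and
$$5\delta+e<\frac{d(d+1)}2,$$
then some form is $(\delta+1)$-adjacent to $\C$.
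\end{prop}

\begin{proof}
Let $F$ be $\delta$-adjacent to $\C$, and keep the notation $p$,
$\varepsilon_j$ and $S$ of section \ref{adjacent}.

\vspace{1ex}
\textbf{Step 1: an affine space which preserves nodes and ovals.}
Each free oval of $F$ persists as an empty oval of $F+sS$ for small
$s>0$. So the number $f$ of free ovals of $F$ is at most $e$. Choose
points $q_1,\ldots,q_f$, one inside each of them.

At each $p_j$, choose real affine coordinates $(u,v)$ in which the
quadratic part of $F$ is $u^2-v^2$. Let $W\subset V$ be the space of
forms $G$ such that
$$G=G_u=G_v=G_{uu}=G_{vv}=0\ \text{ at each }p_j,\qquad
G(q_1)=\cdots=G(q_f)=0.$$
We do not claim that these conditions are independent. In any case
$$\dim W\ge N-5\delta-e\ge N-\frac{d(d+1)}2+1=d+2.$$
For $G\in W$, the quadratic part of $F+G$ at $p_j$ has the form
$u^2+\lambda uv-v^2$. Hence $p_j$ is a hyperbolic node of $F+G$, and
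$(F+G,p)\in\RR P_\delta$. Moreover $(F+G)(q_k)=F(q_k)\ne0$.

By Lemma \ref{jets}, we can choose $G\in W$ with $(F+G,p)\in\Delta$.
Put $F_t=F+tG$. Since $\Delta$ is closed and does not contain $(F,p)$,
there is a smallest $t_0\in(0,1]$ such that $(F_{t_0},p)\in\Delta$.

\vspace{1ex}
\textbf{Step 2: reaching a simple degeneration.}
Let $M$ be an open ball around $(F_{t_0},p)$ in the manifold
$\RR P_\delta$. We take it so small that for all $(H,x)\in M$, the
nodes $x_j$ are hyperbolic, $\varepsilon_jS(x_j)>0$, and $H(q_k)\ne0$.
Let $B$ be given by Proposition \ref{walls}. The set $B\cap M$ is
contained in a real algebraic set of codimension at least $2$, so
$M\setminus B$ is dense in $M$ and path connected. It meets $\Delta$ by
Proposition \ref{walls}(2).

We now build a path. First follow $(F_t,p)$ from $t=0$ to some $t<t_0$
for which this point lies in $M$. Then move slightly inside
$M\setminus\Delta$ to a point outside $B$. Finally travel inside
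$M\setminus B$ towards a point of $\Delta$, and stop the first time
$\Delta$ is reached.

The result is a path $(H_\tau,x_\tau)$, $\tau\in[0,1]$, whose
restriction to $[0,1)$ satisfies the hypotheses of Lemma
\ref{transport}. Therefore $H_\tau$ lies in the closure of $\C$ for
$\tau<1$, and hence also for $\tau=1$. By Proposition \ref{walls}(1),
the form $H_1$ has exactly one extra singular point $q$, which is a
real node. Note that $q\ne q_k$ for all $k$, since $H_1(q_k)\ne0$.

\vspace{1ex}
\textbf{Step 3: the new node is hyperbolic.}
Suppose that $q$ is solitary. By the Morse lemma with parameters, each
real form $H$ close to $H_1$ can be written near $q$ as
$$\pm H=u^2+v^2+c(H).$$
Here the sign is fixed, and $u,v$ are holomorphic coordinates which
commute with complex conjugation and depend continuously on $H$. Fix
$\tau<1$ close to $1$. Since $(H_\tau,x_\tau)\notin\Delta$, we have
$c(H_\tau)\ne0$.

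If $c(H_\tau)<0$, then $H_\tau$ has a free oval bounding a small disc
near $q$. This disc contains no point $q_k$, in contradiction with
Lemma \ref{transport}(2).

If $c(H_\tau)>0$, choose a non-singular form $H\in\C$ so close to
$H_\tau$ that $c(H)>0$. The curve $X_H$ contains the circle
$$\{u,v\in i\RR,\quad u^2+v^2=-c(H)\}.$$
This circle has no real point and is invariant under conjugation. So it
joins a point to its conjugate inside $X_H\setminus\RR X_H$. This is
impossible, because conjugation exchanges the two halves of a dividing
curve.

Hence $q$ is hyperbolic, and $H_1$ is $(\delta+1)$-adjacent to $\C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nodes}]
An equation of $X$ is $0$-adjacent to its own chamber. Apply
Proposition \ref{step} repeatedly, until
$5\delta+e\ge\frac{d(d+1)}2$.
\end{proof}

The dividing assumption was used only in the case $c(H_\tau)>0$ of
Step 3. In that case, a $\C$-orthant of $H_1$ lies in $\{c>0\}$. The
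orthant obtained from it by changing the sign of $c$ consists of curves
with the isotopy type of $X$ plus one empty oval. This justifies the
variant of the theorems stated in the introduction, since the next
section makes no assumption on the chamber.

\section{From nodes to inflection points}

\begin{lemma}\label{curved}
Suppose that $d\ge3$ and that some form is $\delta$-adjacent to a
chamber $\C$. Then some form is $\delta'$-adjacent to $\C$ with
$\delta'\ge\delta-d+1$, and has the property that both branches at each
of its nodes have non-zero curvature at this node.
\end{lemma}

\begin{proof}
Let $F$ be $\delta$-adjacent to $\C$, and let $r\le d$ be the number of
irreducible components of $X_F$ over $\CC$. Any two components meet, so
we can choose $r-1$ nodes which join the components in a tree. Using
the coordinates $c_j$, smooth these nodes with the signs
$\varepsilon_j$ and keep the other ones. The resulting form $F'$ lies
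in the closure of a $\C$-orthant of $F$, and has $\delta'=\delta-r+1$
nodes. The normalization of $X_{F'}$ is a connected sum of the
normalizations of the components of $X_F$. It is connected, so $X_{F'}$
is irreducible.

Let $p'$ be the list of nodes of $F'$. For $(H,x)$ close to $(F',p')$
in $\RR P_{\delta'}$, the form $H$ is $\delta'$-adjacent to $\C$. Fix a
node and a branch at this node. Let $\kappa(H,x)$ be the third
derivative of $H$ at the node along a unit tangent vector to the
branch. This is an analytic function, which vanishes exactly when the
branch has zero curvature at the node.

By Lemma \ref{adjoint}, there is a real form $h$ of degree $d-3$ which
vanishes at all nodes of $F'$ except the chosen one. Let $\ell$ be a
real linear form vanishing at the chosen node, but not on the tangent
to the chosen branch. Then $G=h\ell^3$ is tangent to
$\RR P_{\delta'}$. It vanishes to order $3$ at the chosen node, so to
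first order it moves neither this node nor its tangents. Hence
$d\kappa(G)$ is the third derivative of $G$ along the branch, which is
non-zero. Thus $\kappa$ does not vanish identically near $(F',p')$.
There are finitely many branches, so a general nearby point has the
required property.
\end{proof}

\begin{lemma}\label{two}
Let $F\in V$ have a hyperbolic node $p$ at which both branches have
non-zero curvature, and let $S\in V$ satisfy $S(p)\ne0$. Every
neighbourhood of $p$ contains at least two real inflection points of
$F+sS$ for all small $s>0$.
\end{lemma}

\begin{proof}
Choose real affine coordinates at $p$ such that
$$F=uv+\alpha u^3+\beta v^3+uv(\gamma u+\gamma'v)+O(4).$$
The assumption on curvatures means that $\alpha\beta\ne0$. The
inflection points of a curve $H=0$ are, among its non-singular points,
the zeros of
$$K_H=H_{uu}H_v^2-2H_{uv}H_uH_v+H_{vv}H_u^2.$$
On the branch $v=-\alpha u^2+\cdots$ we find $K_F=2\alpha u^3+O(u^4)$,
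and on the other one $K_F=2\beta v^3+O(v^4)$. So the boundary of a
small disc $D$ around $p$ meets $\RR X_F$ in four points, two with
$K_F>0$ and two with $K_F<0$.

Put $H=F+sS$. For small $s>0$, the set $\RR X_H\cap D$ consists of two
disjoint arcs. Among their four ends, $K_H$ is positive at two and
negative at the other two. Substitute
$(u,v)=\sqrt s\,(\widetilde u,\widetilde v)$. As $s\to0$, we have
$$H/s\to\widetilde u\widetilde v+S(p)\qquad\text{and}\qquad
K_H/s\to-2\widetilde u\widetilde v,$$
with all derivatives and uniformly on compact sets. Hence each arc
contains a point, close to a vertex of the limit hyperbola, at which
$K_H$ has the sign of $S(p)$.

These two points cut the arcs into four pieces. On the two pieces whose
outer end has the opposite sign, $K_H$ vanishes at an interior point.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\C$ be the chamber of an equation of $X$. By Theorem \ref{nodes}
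and Lemma \ref{curved}, there is a form $F$ which is
$\delta'$-adjacent to $\C$, has curved branches at all its nodes, and
satisfies
$$\delta'\ge\frac{d(d+1)-2e}{10}-d+1.$$
Choose $S$ as in section \ref{adjacent}. For small $s>0$, the form
$F+sS$ is non-singular and lies in $\C$, so it defines a curve rigidly
isotopic to $X$. By Lemma \ref{two}, this curve has at least
$$2\delta'\ge\frac{d^2-2e}5-2d$$
distinct real inflection points.
\end{proof}

\section{Examples}\label{examples}

The following examples show the range of the two theorems.

\begin{exa}
A curve with a nest of depth $\lfloor d/2\rfloor$ is dividing and has
one empty oval. By Nuij's theorem \cite{Nui}, such curves form a single
rigid isotopy class, whose closure contains the union of $d$ general
real lines. So this class is adjacent to a curve with
$\frac{d(d-1)}2$ hyperbolic nodes. Theorem \ref{nodes} provides about
one fifth of this number. The loss comes from Step 1, where each node
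is held in place by five conditions, although keeping a moving node is
only one condition.
\end{exa}

\begin{exa}
For even $d$, the curves with empty real part form a class with $e=0$
and no real inflection point. Hence the dividing assumption cannot
simply be removed from Theorem \ref{main}. We do not know whether it
can be replaced by the assumption $\RR X\ne\emptyset$.
\end{exa}

\begin{exa}
Harnack's bound and Theorem \ref{nodes} show that every dividing curve
of degree $d$ degenerates, within the closure of its class, to a curve
with at least $\frac{2(d-1)}5$ hyperbolic nodes. For $M$-curves with
only $O(d)$ non-empty ovals, the method gives no more than a linear
bound. We do not know whether every such class contains a curve with
quadratically many real inflection points.
\end{exa}

\end{document}
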